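\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\sI}{\mathsf I}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Collocation Methods for State Constrained Optimal Control]{Gauss and Radau Collocation Methods for Nonlinear Optimal Control Problems with State Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
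We analyze direct collocation at Gauss or Radau points, also known as the pseudospectral method, for nonlinear optimal control problems with control constraints and pure state constraints. Time steps and polynomial degrees are arbitrary, and the error is measured by the largest ratio $\delta$ of a time step to its degree. Our first result requires only Lipschitz continuous dynamics and a compact control set, so that discontinuous and chattering controls are included. It shows that the discrete and continuous optimal values agree up to $O(\delta)$ after a shift of the constraint level by $O(\delta)$. This yields first-order convergence for almost every feasible level. Moreover, for first-order state constraints under independence, coercivity and junction-type regularity conditions, we prove the bound $O(\delta^{3/2})$ for the control in $L^2$ and the state in $H^1$. Neither order can be improved.
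\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the convergence of Gauss and Radau collocation methods, of any degree, for optimal control problems of the form
\begin{equation}\label{eq:P}
\begin{aligned}
&\text{minimize }\Phi(x(T))\text{ subject to}\\
&x'=f(t,x,u),\quad x(0)=x_0,\quad u(t)\in\cU,\quad g(x(t))\le\varepsilon\quad\text{on }[0,T].
\end{aligned}
\end{equation}
The state $x$ takes values in $\R^d$, the control $u$ is measurable, and $\cU\subset\R^q$ is nonempty and compact. The constraint on $g:\R^d\to\R^l$ is meant componentwise. We keep its level $\varepsilon\in\R$ as a parameter, and write $V(\varepsilon)\in(-\infty,\infty]$ for the infimum in~\eqref{eq:P}. Throughout, $f$ is continuous, and there is $L>0$ such that
\begin{equation}\label{eq:data}
|f|\le L,\qquad f(\cdot,\cdot,u),\ \Phi,\ g_i,\ \nabla g_i\ \text{ are $L$-Lipschitz for all $u\in\cU$ and all $i$}.
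\end{equation}

Even for analytic data, solutions of~\eqref{eq:P} are often not smooth. The optimal control typically has a kink where a state constraint becomes active. It may also jump or switch infinitely often, and for nonconvex problems it need not exist.

\subsection*{Direct Collocation}
In direct collocation the state is replaced by a piecewise polynomial, and the differential equation and the constraints are imposed at quadrature nodes. The resulting nonlinear programs are a standard tool in trajectory optimization~\cite{EKR,Garg,GPOPS}. Accuracy is gained by reducing the time steps, by raising the degrees, or both.

For increasing degree there are two main lines of analysis. Gong, Kang and Ross~\cite{GKR,KGR} proved convergence of a Legendre--Lobatto method with relaxed constraints for feedback linearizable systems, including certain discontinuous controls. For general systems, the results of~\cite{GRKF} assume regularity of the solution and a convergence property of the discrete sequence. Hager and his coauthors obtained convergence rates for Gauss and Radau collocation, first without constraints~\cite{HHR} and then with control constraints~\cite{HLMRW,HHMRW}. They require a strongly convex Hamiltonian, states and costates in $H^2$ at least, and a small product of the time step and the Jacobian of the dynamics. State constraints are not admitted.

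Error estimates with state constraints are available for Euler's method. Dontchev and Hager~\cite{DH} proved order one in $L^2$ for first-order constraints, and Bonnans and Festa~\cite{BF} obtained order one in $L^\infty$ under assumptions on the junctions. For fixed low-order schemes without regularity of the control we refer to~\cite{DF,SBD}. To our knowledge, it has remained open whether, and how fast, Gauss and Radau collocation of increasing degree converge for general nonlinear dynamics when a state constraint is active or the control is discontinuous.

\subsection*{Results}
We answer these questions in terms of the single quantity
\begin{equation}\label{eq:delta}
\delta=\max_m\frac{k_m}{n_m},
\end{equation}
where $k_m$ is the length of the $m$-th time step and $n_m$ is its number of nodes. The case of one step with $n_1\to\infty$ is included, for any horizon $T$.

Theorem~\ref{thm:value} states that, under~\eqref{eq:data} alone, the discrete optimal value satisfies
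\[
V(\varepsilon+C\delta)-C\delta\le V_\delta(\varepsilon)\le V(\varepsilon-C\delta)+C\delta .
\]
No convexity, optimality condition or regularity of controls is needed, and the state constraints may have any order. In particular, $V_\delta(\varepsilon)=V(\varepsilon)+O(\delta)$ for almost every feasible level. Theorem~\ref{thm:rate} treats first-order state constraints, together with convex control constraints, under independence and coercivity conditions of the type used in~\cite{DH}. If the derivative of the control and the multiplier density have bounded variation, then the error is $O(\delta^{3/2})$. This is the order of best approximation of a kink. We are not aware of such a bound for nonlinear state constrained problems even for a collocation method of fixed degree.

Our starting point is an idea of Holm and Wihler~\cite{HW} for initial value problems. They write Galerkin time stepping in strong form, bound the inverse of the discrete time derivative from $L^p$ to $L^\infty$ independently of the degree, and then argue by fixed points in the maximum norm; see~\cite{SW} for a parabolic sequel. We apply this strategy to the collocation equations. Related bounds for integration matrices were proved in~\cite{CDHY}. The additional ingredient is an estimate of how far the inverse is from a causal sum (Proposition~\ref{pr:S}). It removes the restriction on the time steps, and it gives the pointwise control that state constraints call for.

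Three further ideas are borrowed. Rounding convexified controls is common in mixed-integer control~\cite{SBD}; we do it by a theorem of B\'ar\'any and Grinberg~\cite{BG}. The comparison argument in Section~\ref{sc:rate} is in the spirit of Falk~\cite{Falk}, and the exponent $3/2$ is familiar from dual and obstacle-type discretizations of convex problems~\cite{Hager75,BHR}. The localized polynomials in the appendix are of a kind used in pointwise approximation theory~\cite{DS}.

\subsection*{Outline}
The methods are defined in Section~\ref{sc:disc}, and the discrete state equation is studied in Section~\ref{sc:state}. Section~\ref{sc:value} contains the general convergence theorem, and Section~\ref{sc:rate} the estimate of order $3/2$. Section~\ref{sc:concl} summarizes the results and their limits.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for the norm of $L^p(0,T)$, and $\Var$ for the total variation. Constants $C,c>0$, and those implied by $O(\cdot)$, never depend on the time steps or the degrees.

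\section{Collocation Time Discretizations}\label{sc:disc}

\subsection{Gauss and Radau Nodes}
Let $p_i$ be the Legendre polynomials on $[0,1]$, with $p_i(1)=1$. Fix $\vartheta\in\{0,-1,1\}$, and let $c_1<\dots<c_n$ be the zeros of
\[
\omega=p_n+\vartheta p_{n-1}.
\]
These are the Gauss, right Radau and left Radau nodes, respectively. Let $\ell_j$ be the Lagrange polynomials and $\widehat w_j=\int_0^1\ell_j$ the weights. We use the following classical facts; see~\cite[\S3.41, \S6.21, \S7.33]{Szego} and~\cite[\S2.7]{DR}.
\begin{enumerate}[(Q1)]
\item The weights are positive, and the rule is exact for degree $2n-2$.
\item We have $\sum_{i<j}\widehat w_i\le c_j\le\sum_{i\le j}\widehat w_i$.
\item If $c_j=\sin^2(\alpha_j/2)$ with $\alpha_j\in[0,\pi]$, then $|\alpha_j-j\pi/n|\le C/n$. For interior nodes, $c/n\le\alpha_j\le\pi-c/n$.
\item The number $n^2\widehat w_jp_{n-1}(c_j)^2$ equals $4c_j(1-c_j)$, $c_j$ or $1-c_j$, respectively. Hence it is at most $1$.
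\item For $i\ge1$, the primitive $\int_0^sp_i=(p_{i+1}(s)-p_{i-1}(s))/(4i+2)$ is bounded by $Ci^{-3/2}$ on $[0,1]$.
\end{enumerate}
In the Radau cases, (Q3) follows from the Gauss case, since the interior nodes separate the zeros of $p_n$. By (Q1) and the Christoffel--Darboux formula,
\begin{equation}\label{eq:CD}
\ell_j(s)=\widehat w_j\sum_{i<n}(2i+1)p_i(c_j)p_i(s)=\beta_j\frac{\omega(s)}{s-c_j},\qquad \beta_j=\frac n2\widehat w_jp_{n-1}(c_j).
\end{equation}
Setting $s=c_j$ and using $|p_i|\le1$ gives the first of the bounds
\begin{equation}\label{eq:w}
n^{-2}\le\widehat w_j\le Cn^{-1},\qquad|\beta_j|\le Cn^{-1/2}.
\end{equation}
The second follows from (Q2) and (Q3), and the third from (Q4).

\subsection{The Discrete Control Problem}
Let $0=t_0<\dots<t_M=T$, $I_m=(t_{m-1},t_m)$ and $k_m=|I_m|$, and choose integers $n_m\ge1$. Mapping the $n_m$-point rule to each step gives nodes $\tau_1<\dots<\tau_N$ and weights $w_1,\dots,w_N$. If $\tau_j$ belongs to the $m$-th rule, we put $\delta_j=k_m/n_m$, and we write $\varphi_j=\varphi(\tau_j)$ for values taken from within $I_m$. The \emph{cells}
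\[
J_j=(s_{j-1},s_j),\qquad s_j=w_1+\dots+w_j,
\]
subdivide the time steps. They satisfy $\tau_j\in\overline J_j$ and $|J_j|=w_j\le C\delta_j$. For nodal vectors $v=(v_j)$ we use the norms
\[
|v|_1=\sum_j\delta_j|v_j|,\qquad|v|_2^2=\sum_jw_j|v_j|^2,
\]
and note that $\sum_j\delta_j=\sum_jw_j=T$.

Let $\cV$ be the space of continuous (scalar or vector valued) functions that are polynomials of degree at most $n_m$ on each $I_m$. A \emph{discrete process} is a pair $(X,U)\in\cV\times\cU^N$ with
\begin{equation}\label{eq:coll}
X(0)=x_0,\qquad X'_j=f(\tau_j,X_j,U_j),\quad1\le j\le N.
\end{equation}
The collocation method reads:
\begin{equation}\label{eq:Pd}
\text{minimize }\Phi(X(T))\text{ over all discrete processes with }g(X_j)\le\varepsilon\text{ for all }j.
\end{equation}
Its value is denoted by $V_\delta(\varepsilon)$; it depends on all steps and degrees. For Gauss and right Radau nodes, \eqref{eq:coll} is equivalent to the continuous and discontinuous Galerkin scheme of~\cite{HW}, respectively, with integrals replaced by quadrature; cf.~\cite{AMN}.

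\section{Existence and Stability of Discrete States}\label{sc:state}

We first show that every discrete control generates a discrete state.

\begin{theorem}\label{thm:exist}
For every $U\in\cU^N$, the equations~\eqref{eq:coll} have a solution $X\in\cV$. There is $\delta_0>0$, depending only on $L$ and $T$, such that the solution is unique if $\delta\le\delta_0$.
\end{theorem}

Following~\cite{HW}, we pass to a strong form and then to a fixed point equation. The estimates obtained on the way are the basis of all later sections.

\subsection{Discrete Integration Operator}
For a nodal vector $v$, let $\sI v$ be its interpolant of degree $n_m-1$ on each $I_m$, and let $\sE v$ be the step function with value $v_j$ on $J_j$. By (Q1),
\begin{equation}\label{eq:iso}
\|\sI v\|_2=\|\sE v\|_2=|v|_2,
\end{equation}
and likewise on each step. Define
\[
\sS v(t)=\int_0^t\sI v\dif s,\qquad\sD v(t)=\int_0^t(\sI v-\sE v)\dif s .
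\]
The strong form of~\eqref{eq:coll} is $X'=\sI f(\cdot,X,U)$, and its fixed point form is
\begin{equation}\label{eq:fix}
X=x_0+\sS f(\cdot,X,U).
\end{equation}

\begin{proposition}\label{pr:S}
For any nodal vector $v$ the following holds.
\begin{enumerate}[(a)]
\item $\|\sS v\|_\infty\le T^{1/2}|v|_2$ and $\|\sS v\|_\infty\le C|v|_1$.
\item The function $\sD v$ vanishes at all $t_m$, and
\[
|\sD v|_2\le C\delta|v|_2,\qquad\|\sD v\|_\infty\le C\delta^{1/2}|v|_2 .
\]
\item There are functions $b_j$, vanishing outside the closed step of $\tau_j$, such that
\[
\sS v(t)=\sum_{\tau_j\le t}w_jv_j+\sum_jb_j(t)v_j,\qquad|t-\tau_j|\,|b_j(t)|\le C\delta_j^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We start with (b), and write $\|\cdot\|$ for the norm of $L^2(I_m)$. For $\varphi\in H^1(I_m)$ there is a polynomial $\pi$ of degree at most $n_m-1$ such that
\begin{equation}\label{eq:H1}
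\|\varphi-\pi\|\le C\frac{k_m}{n_m}\|\varphi'\|,\qquad\|\pi'\|\le\|\varphi'\|,\qquad\|\sE\varphi-\varphi\|\le C\frac{k_m}{n_m}\|\varphi'\|.
\end{equation}
The first two bounds are the standard ones for the $H^1$-projection~\cite[\S3.3]{Schwab}, and the third holds cell by cell. Since $\sI v$ and $\sE v$ have the same integral over each step, $\sD v(t_m)=0$ for all $m$. Take $\varphi(t)=\int_t^{t_m}\sD v$. By (Q1) we have $\int_{I_m}\sI v\cdot\pi=\int_{I_m}\sE v\cdot\sE\pi$, and therefore
\[
\|\sD v\|^2=\int_{I_m}(\sI v-\sE v)\cdot(\varphi-\pi)+\int_{I_m}\sE v\cdot(\sE\pi-\pi)\le C\frac{k_m}{n_m}\|\sE v\|\,\|\sD v\|.
\]
Moreover, $\|(\sD v)'\|\le2\|\sE v\|$. The last bound in~\eqref{eq:H1} now gives the estimate of $|\sD v|_2$, and
\begin{equation}\label{eq:Dinf}
\sup_{I_m}|\sD v|^2\le2\|\sD v\|\,\|(\sD v)'\|\le C\frac{k_m}{n_m}\|\sE v\|^2 .
\end{equation}

The first bound in (a) follows from~\eqref{eq:iso} and the Cauchy--Schwarz inequality. For the second it suffices to consider $v$ supported at one node $\tau_j$. Then~\eqref{eq:Dinf} yields $\|\sS v\|_\infty\le(w_j+C\delta_j^{1/2}w_j^{1/2})|v_j|\le C\delta_j|v_j|$.

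For (c) we scale the step of $\tau_j$ to $[0,1]$. By~\eqref{eq:CD}, for $t\ne c_j$,
\begin{equation}\label{eq:b}
b_j(t)=\beta_jF_t(c_j),\qquad
F_t(y)=\begin{cases}\int_0^t\omega(s)(s-y)^{-1}\dif s,&y>t,\\[.5ex]-\int_t^1\omega(s)(s-y)^{-1}\dif s,&y<t.\end{cases}
\end{equation}
By (Q5), the integral of $\omega$ over any subinterval is $O(n^{-3/2})$. The second mean value theorem thus gives
\begin{equation}\label{eq:F}
|F_t(y)|\le Cn^{-3/2}|t-y|^{-1},\qquad|F_t'(y)|\le Cn^{-3/2}|t-y|^{-2}.
\end{equation}
Together with~\eqref{eq:w}, this proves (c).
\end{proof}

\subsection{Stability and Fixed Point Argument}
Within one step, $\sS v(t)$ depends on values of $v$ at later nodes. Part (b) shows that this dependence is weak enough for a Gronwall inequality.

\begin{lemma}\label{lm:gronwall}
Let $\Lambda>0$. Suppose that $e=z+\sS r$, where $z$ is continuous and $|r_j|\le\Lambda|e_j|$ for all $j$. If $\delta\le\delta_0(\Lambda,T)$, then $\|e\|_\infty\le2\exp(4\Lambda T)\|z\|_\infty$.
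\end{lemma}

\begin{proof}
Let $R=\max_t\exp(-4\Lambda t)|e(t)|$. Then $|\sE r(s)|\le\Lambda R\exp(4\Lambda(s+C\delta))$. Writing $\sS r=\int_0^t\sE r+\sD r$, we find
\[
R\le\|z\|_\infty+\Big(\tfrac14\exp(4\Lambda C\delta)+C\delta^{1/2}T^{1/2}\Lambda\exp(4\Lambda T)\Big)R .
\]
The bracket is at most $1/2$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Proposition~\ref{pr:S}(a), the right-hand side of~\eqref{eq:fix} maps $\cV$ continuously into the ball $\|X-x_0\|_\infty\le LT$. Brouwer's theorem provides a fixed point. Uniqueness follows from Lemma~\ref{lm:gronwall} with $z=0$.
\end{proof}

The set of discrete processes is compact, so~\eqref{eq:Pd} has a minimizer whenever it is feasible.

\section{Convergence of Optimal Values}\label{sc:value}

The aim of this section is the following result.

\begin{theorem}\label{thm:value}
Assume~\eqref{eq:data}. There are $C,\delta_0>0$, depending only on $L$, $T$ and $d$, such that for $\delta\le\delta_0$ and all $\varepsilon\in\R$,
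\[
V(\varepsilon+C\delta)-C\delta\le V_\delta(\varepsilon)\le V(\varepsilon-C\delta)+C\delta .
\]
\end{theorem}

We shall approximate continuous processes by discrete ones, and conversely. Summing the bounds of Proposition~\ref{pr:S}(c) in absolute value would lose at least a factor $\log n_m$. Two auxiliary results avoid this loss.

\subsection{Averaging and Rounding}

\begin{lemma}\label{lm:K}
On each $I_m\times I_m$ there is a symmetric polynomial $K\ge0$, of degree at most $\max(0,n_m-2)$ in each variable, such that
\begin{equation}\label{eq:K}
\int_{I_m}K(t,s)\dif s=1,\qquad\int_{I_m}K(t,s)(s-t)^2\dif s\le C\delta^2,\qquad t\in\overline I_m.
\end{equation}
The operator given by $\sK b(t)=\int_{I_m}K(t,s)b(s)\dif s$ for $t\in I_m$ satisfies
\begin{equation}\label{eq:KBV}
\|b-\sK b\|_p\le C\delta^{1/p}\Var b,\qquad p=1,2.
\end{equation}
\end{lemma}

\begin{proof}
Scale to $[0,1]$, and let $\nu=\max(1,\lfloor n/2\rfloor)$. Let $\ell$ be the Lagrange polynomial of the largest node of the $\nu$-point Gauss rule, and put $K_0=\ell^2/\int_0^1\ell^2$. This rule is exact for degree $2\nu-1$, so $\int_0^1(1-s)K_0\dif s\le Cn^{-2}$ by (Q3). Set
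\[
K(t,s)=\sum_i(2i+1)\gamma_ip_i(t)p_i(s),\qquad\gamma_i=\int_0^1K_0p_i .
\]
By the product formula for Legendre polynomials, $K(t,s)$ is an average of values of $K_0$, and hence nonnegative. Furthermore, $\int_0^1K(t,s)p_i(s)\dif s=\gamma_ip_i(t)$, where $\gamma_0=1$ and $|1-\gamma_1|+|1-\gamma_2|\le Cn^{-2}$. Expanding $s\mapsto(s-t)^2$ in $p_0,p_1,p_2$ gives~\eqref{eq:K}.

If $b$ is a unit step function with jump at $y$, then Chebyshev's inequality yields $|b-\sK b|(t)\le\min(1,C\delta^2|t-y|^{-2})$. This proves~\eqref{eq:KBV} for such $b$. The general case follows by superposition.
\end{proof}

We next use the theorem of B\'ar\'any and Grinberg~\cite{BG}: if $Z_1,\dots,Z_N$ are subsets of the unit ball of $\R^D$ with $0\in\conv Z_j$, then there are $z_j\in Z_j$ such that $|z_1+\dots+z_i|\le2D$ for all $i\le N$.

\begin{lemma}\label{lm:round}
Let $\Omega_j\subset\{v\in\R^d:|v|\le L\}$ and $\bar v_j\in\conv\Omega_j$ for $1\le j\le N$. Then there are $v_j\in\Omega_j$ with $\|\sS(v-\bar v)\|_\infty\le C\delta$.
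\end{lemma}

\begin{proof}
For a node of the $m$-th step, let $\beta_j$ be its coefficient from~\eqref{eq:CD}. By~\eqref{eq:w}, the sets
\[
Z_j=\big\{\big(\delta^{-1}w_j(v-\bar v_j),\ n_m^{1/2}\beta_j(v-\bar v_j)\big):\ v\in\Omega_j\big\}\subset\R^{2d}
\]
are uniformly bounded. We thus obtain $v_j\in\Omega_j$ such that $\rho=v-\bar v$ satisfies
\begin{equation}\label{eq:sums}
\Big|\sum w_j\rho_j\Big|\le C\delta,\qquad\Big|\sum\beta_j\rho_j\Big|\le Cn_m^{-1/2}.
\end{equation}
The first sum runs over any block of consecutive nodes, and the second over any such block within the $m$-th step.

Let $t\in I_m$, and apply Proposition~\ref{pr:S}(c) to $\rho$. The causal sum is $O(\delta)$ by~\eqref{eq:sums}. The nodes of this step with $|\tau_j-t|\le k_m/n_m$ have total weight $O(\delta)$. If $\rho^0$ is the restriction of $\rho$ to them, then their contribution to $\sum_jb_j(t)\rho_j$ is at most
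\[
2\sum_jw_j|\rho^0_j|+\|\sD\rho^0\|_\infty\le C\delta+C\delta^{1/2}|\rho^0|_2\le C\delta .
\]
The remaining nodes form two blocks, one on each side of $t$. In scaled variables, \eqref{eq:F} shows that the maximum and the variation of $F_t$ on each side are $O(n_m^{-1/2})$. By~\eqref{eq:b}, \eqref{eq:sums} and summation by parts, each block contributes at most $Ck_mn_m^{-1/2}n_m^{-1/2}\le C\delta$.
\end{proof}

\subsection{Comparison of Continuous and Discrete Processes}

\begin{proposition}\label{pr:track}
Let $\delta\le\delta_0$, and let $x$ be the state of a measurable control $u$ with values in $\cU$. Then there is a discrete process $(X,U)$ with $\|X-x\|_\infty\le C\delta$.
\end{proposition}

\begin{proof}
The operator $\sK$ is symmetric. Hence~\eqref{eq:KBV}, with $p=1$ and $b=1_{(0,t)}$, gives
\[
\Big|\int_0^t(\sK x'-x')\dif s\Big|\le C\delta .
\]
Put $\Omega_j=f(\tau_j,x_j,\cU)$, where $x_j=x(\tau_j)$, and
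\[
\bar v_j=\int_{I_m}K(\tau_j,s)f(\tau_j,x_j,u(s))\dif s\in\conv\Omega_j .
\]
By~\eqref{eq:data} and~\eqref{eq:K}, we have $|\bar v_j-(\sK x')_j|\le C\delta$. Since $\sI\sK x'=\sK x'$, Proposition~\ref{pr:S}(a) implies $\|x_0+\sS\bar v-x\|_\infty\le C\delta$. By Lemma~\ref{lm:round}, the same bound holds with $\bar v$ replaced by $v_j=f(\tau_j,x_j,U_j)$, for suitable $U_j\in\cU$. The corresponding discrete state satisfies
\[
X-x=(x_0+\sS v-x)+\sS\big(f(\cdot,X,U)-f(\cdot,x,U)\big),
\]
and Lemma~\ref{lm:gronwall} applies.
\end{proof}

\begin{proposition}\label{pr:recon}
Let $(X,U)$ be a discrete process with $g(X_j)\le\varepsilon$ for all $j$. Let $x$ be the exact state of the control $\sE U$. Then
\[
|X(T)-x(T)|\le C\delta,\qquad\|X-x\|_\infty\le C\delta^{1/2},\qquad g(x)\le\varepsilon+C\delta\ \text{ on }[0,T].
\]
\end{proposition}

\begin{proof}
Let $v_j=f(\tau_j,X_j,U_j)$ and $\bar x=x_0+\int_0^t\sE v=X-\sD v$. On $J_j$,
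\[
|\bar x'-f(t,\bar x,\sE U)|\le C\delta+L|(\sD v)_j| .
\]
By Proposition~\ref{pr:S}(b), this residual is $O(\delta)$ in $L^1$. Gronwall's inequality gives $\|\bar x-x\|_\infty\le C\delta$, and the first two claims follow.

It remains to bound $g(\bar x(t))$ for $t\in\overline I_m$. If $n_m=1$, then $\bar x(t)$ is within $C\delta$ of the only nodal value of $X$ in this step. Let $n_m\ge2$, and set $a_j=w_jK(t,\tau_j)\ge0$ for the nodes of the step. By (Q1),
\[
\sum_ja_j=1,\qquad\sum_ja_j(\tau_j-t)^2\le C\delta^2,\qquad\sum_ja_jX_j=\sK\bar x(t)+\sK\sD v(t).
\]
Here $|\sK\bar x(t)-\bar x(t)|\le C\delta$. The polynomial $H(s)=\int_s^{t_m}K(t,y)\dif y$ has degree at most $n_m-1$ and variation $1$. Hence
\[
|\sK\sD v(t)|=\Big|\int_{I_m}H(\sI v-\sE v)\Big|=\Big|\int_{I_m}(\sE H-H)\sE v\Big|\le C\delta .
\]
Since also $|X_j-\bar x(t)|\le C\delta^{1/2}+L|\tau_j-t|$, we arrive at
\[
\Big|\sum_ja_j(X_j-\bar x(t))\Big|+\sum_ja_j|X_j-\bar x(t)|^2\le C\delta .
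\]
Taylor's formula at $\bar x(t)$ now yields $g_i(\bar x(t))\le\sum_ja_jg_i(X_j)+C\delta\le\varepsilon+C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
By Proposition~\ref{pr:recon}, a discrete process that is feasible at level $\varepsilon$ gives a continuous one that is feasible at level $\varepsilon+C\delta$. By Proposition~\ref{pr:track}, a continuous process that is feasible at level $\varepsilon-C\delta$ gives a discrete one that is feasible at level $\varepsilon$. In both cases the cost changes by at most $C\delta$.
\end{proof}

\begin{corollary}\label{co:value}
Let $\varepsilon>\varepsilon_0:=\inf\{\varepsilon':V(\varepsilon')<\infty\}$. Then~\eqref{eq:Pd} has a minimizer for all small $\delta$, and the following holds as $\delta\to0$.
\begin{enumerate}[(i)]
\item If $V$ is continuous at $\varepsilon$, then $V_\delta(\varepsilon)\to V(\varepsilon)$. This excludes at most countably many levels.
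\item If $V(\varepsilon')-V(\varepsilon)=O(|\varepsilon'-\varepsilon|)$ as $\varepsilon'\to\varepsilon$, then $V_\delta(\varepsilon)-V(\varepsilon)=O(\delta)$. This is the case for almost every $\varepsilon>\varepsilon_0$, and for every $\varepsilon>\varepsilon_0$ if $V$ is convex.
\item In case (i), if the sets $f(t,x,\cU)$ are convex, then every sequence of discrete optimal states has a subsequence that converges uniformly to an optimal state of~\eqref{eq:P}.
\end{enumerate}
\end{corollary}

\begin{proof}
Feasibility, (i) and (ii) follow from Theorem~\ref{thm:value}, since $V$ is monotone and hence differentiable almost everywhere. The exact states in Proposition~\ref{pr:recon} are uniformly Lipschitz, so a subsequence converges. By Filippov's closure theorem (see~\cite[Ch.~2]{Vinter}), the limit is the state of a control with values in $\cU$. It is feasible and has cost $V(\varepsilon)$.
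\end{proof}

\begin{remark}
The proofs remain unchanged if Lipschitz terminal constraints at level $\varepsilon$ are added to both problems. Moreover, both problems evaluate $f$ only on $\{g\le\varepsilon\}$. If this set is bounded, local Lipschitz continuity of $f$ suffices.
\end{remark}

\begin{remark}
The order in Theorem~\ref{thm:value} is optimal in the class~\eqref{eq:data}. Take equal steps and degrees, so that $N=T/\delta$, and let $f=\min_j|t-\tau_j|$, $\Phi(x)=x$ and $g=-1$. Then $V(0)-V_\delta(0)=\int_0^Tf\ge T^2/(4N+4)\ge T\delta/8$.
\end{remark}

\section{Application to First-Order State Constraints}\label{sc:rate}

We now combine the above tools with optimality conditions in order to estimate the error in the control.

\subsection{Assumptions and Error Estimate}
Let $\varepsilon=0$ and $g(x_0)<0$. Let $\cU$ be convex, and let $f$, $g$ and $\Phi$ be of class $C^3$. Consider a feasible process $(x^*,u^*)$, and evaluate $A=f_x$, $B=f_u$ and $G=g'$ along it. The rows of $G$ are denoted by $G_i$. We assume:
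\begin{enumerate}
\item[(A1)] \emph{Stationarity and regularity.} The control $u^*$ is Lipschitz, and $(u^*)'$ has bounded variation. There is a function $\mu:[0,T]\to[0,\infty)^l$ of bounded variation, with $\mu\cdot g(x^*)=0$, such that the solution of
\[
-\lambda'=A^\top\lambda+G^\top\mu,\qquad\lambda(T)=\nabla\Phi(x^*(T)),
\]
satisfies $\lambda(t)^\top B(t)(u-u^*(t))\ge0$ for all $u\in\cU$ and all $t$.
\item[(A2)] \emph{Independence.} There are $\sigma>0$ and a Lipschitz function $W:[0,T]\to\R^{q\times l}$ such that $u^*(t)+W(t)y\in\cU$ for $|y|\le\sigma$, and
\[
G_i(t)B(t)W(t)y=y_i\quad\text{for all }y\in\R^l,\quad\text{whenever }g_i(x^*(t))\ge-\sigma .
\]
\item[(A3)] \emph{Coercivity.} There is $\alpha>0$ such that
\[
\mathcal B(\xi,v):=\Phi''[\xi(T)]^2+\int_0^T\big(\lambda\cdot f''[(\xi,v)]^2+\mu\cdot g''[\xi]^2\big)\dif t\ge\alpha\|v\|_2^2
\]
whenever $v(t)\in\cU-\cU$, $\xi'=A\xi+Bv$ and $\xi(0)=0$. The second derivatives are taken with respect to $(x,u)$, along $(x^*,u^*)$.
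\end{enumerate}
The regularity in (A1) allows $u^*$ to have kinks, and $\mu$ to jump, at junction points. If $\cU$ is a polytope, then (A2) holds provided that, at each time, the normals of the active control constraints and the rows $G_iB$ of the active state constraints are linearly independent. Indeed, local right inverses can then be joined by a partition of unity. We may assume that $g(x_0)<-\sigma$. From now on, constants may depend on the data in (A1)--(A3).

\begin{theorem}\label{thm:rate}
Assume (A1)--(A3). There are $\varrho,\delta_0,C,c>0$ with the following property. If $\delta\le\delta_0$ and $n_m\ge2$ for all $m$, then problem~\eqref{eq:Pd}, restricted to $\max_j|U_j-u^*_j|\le\varrho$, has a minimizer. Every such minimizer satisfies
\begin{equation}\label{eq:rate}
\|X-x^*\|_{H^1(0,T)}+\|\sI U-u^*\|_2+|U-u^*|_2\le C\delta^{3/2}.
\end{equation}
If, in addition, $\delta^3\le c\min_mk_m/n_m^2$, then it is a local minimizer of~\eqref{eq:Pd} itself.
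\end{theorem}

For equal steps and degrees, and in particular for a single step, the last condition holds as soon as $\delta$ is small. The proof requires a consistency estimate for the adjoint equation, and a feasible discrete process that violates complementarity only by $O(\delta^3)$. We assume $n_m\ge2$ for the rest of this section.

\subsection{Consistency of the Adjoint Equation}

\begin{lemma}\label{lm:cons}
Let $a$ be Lipschitz, and let $a'$ and $b$ have bounded variation. Then, for all $P\in\cV$ with $P(0)=0$,
\[
\|a-\sI a\|_2\le C\delta^{3/2},\qquad\Big|\int_0^Tb\,\big(\sE(aP)-aP\big)\dif t\Big|\le C\delta^{3/2}\|P'\|_2,
\]
where $C$ depends on $a$ and $b$.
\end{lemma}

\begin{proof}
On each step, $\varphi-\sI\varphi=(\varphi-\pi)-\sI(\varphi-\pi)$, with $\pi$ from~\eqref{eq:H1}. By~\eqref{eq:iso} and~\eqref{eq:H1}, we obtain $\|\varphi-\sI\varphi\|_2\le C\delta\|\varphi'\|_2$. Taking $\varphi=a-\int_0^t\sK a'$ and using~\eqref{eq:KBV} proves the first bound.

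Now let $\varphi=aP$, so that $\|\varphi'\|_2\le C\|P'\|_2$. After an integration by parts, it suffices to show that $|\int_0^t(\sE\varphi-\varphi)|\le C\delta^{3/2}\|P'\|_2$ for all $t$. Any part of a single cell contributes at most $w_j\int_{J_j}|\varphi'|\le C\delta^{3/2}\|\varphi'\|_2$. We may therefore assume that $t$ is the endpoint of a cell. Then
\[
\int_0^t(\sE\varphi-\varphi)=\int_0^t\kappa\varphi',\qquad
\kappa(s)=\begin{cases}s-s_{j-1},&s_{j-1}<s<\tau_j,\\s-s_j,&\tau_j<s<s_j.\end{cases}
\]
We have $|\kappa|\le C\delta$. By (Q1), $\kappa$ is orthogonal on $I_m$ to all polynomials of degree $2n_m-3$. With $h_1=1_{(0,t)}a$ and $h_2=1_{(0,t)}a'P$, it follows that
\[
\int_0^t\kappa\varphi'=\int_0^T\kappa\,(h_1-\sK h_1)P'+\int_0^T\kappa\,(h_2-\sK h_2).
\]
Since $\Var h_1\le C$ and $\Var h_2\le C\|P'\|_2$, the claim follows from~\eqref{eq:KBV}.
\end{proof}

\subsection{A Feasible Comparison Process}
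Let $\bar\mu_j\ge0$ be the mean value of $\mu$ over the cell $J_j$.

\begin{proposition}\label{pr:comp}
For small $\delta$ there is a discrete process $(\widetilde X,\widetilde U)$, with $\widetilde U_j=u^*_j+W_jy_j$ and $g(\widetilde X_j)\le0$ for all $j$, such that
\begin{gather*}
\max_j|y_j|\le C\delta,\qquad|y|_2\le C\delta^{3/2},\qquad\max_j|\widetilde X_j-x^*_j|+|\widetilde X(T)-x^*(T)|\le C\delta^2,\\
\sum_jw_j\,\bar\mu_j\cdot g(\widetilde X_j)\ge-C\delta^3 .
\end{gather*}
\end{proposition}

\begin{proof}
Let $\Gamma_i=\{t:g_i(x^*(t))\ge-\sigma/2\}$ and $\one=(1,\dots,1)\in\R^l$. By (A1), $(x^*)''$ has bounded variation. Apply Lemma~\ref{lm:onesided} to the components of $x^*$, and let $Y$ be a sufficiently large fixed multiple of the sum of the majorants. We obtain $\widehat x,Y\in\cV$ such that $\zeta=x^*-\widehat x$ and $Y$ vanish at all $t_m$, and
\begin{equation}\label{eq:zeta}
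|\zeta_j|+|(G\zeta)_j|\le Y_j,\qquad\sum_jY_j\le C\delta^2,\qquad\sum_je_j\le C\delta,
\end{equation}
where $e_j=|Y_j'|+|\rho_j|$ and $\rho=\zeta'-A\zeta$.

\emph{Step 1: Local correction.} Define $P^1\in\cV$ and a nodal vector $y^1$ by
\[
P^1=\sS(AP^1+BWy^1+\rho),\qquad y^1=-Y'\one-G(AP^1+\rho)\quad\text{at the nodes}.
\]
By Lemma~\ref{lm:gronwall}, this linear system is uniquely solvable. The same lemma and Proposition~\ref{pr:S}(a) give
\begin{equation}\label{eq:P1}
\|P^1\|_\infty\le C|e|_1\le C\delta^2,\qquad|y_j^1|+|(P^1)'_j|\le C(\delta^2+e_j).
\end{equation}
Fix $i$. Take a Lipschitz function $\eta$ that equals $1$ on $\Gamma_i$ and $0$ where $g_i(x^*)\le-\sigma$. Put $Z=(P^1,Y)$ and $a=\eta\,(G_i,1)$. Then $Z=\sS Z'$ and $|Z'|_1\le C\delta^2$. By (A2) and the choice of $y^1$, we have $a_jZ_j'=0$ at every node. Hence Proposition~\ref{pr:S}(c) yields
\[
a(t)Z(t)=\sum_{\tau_j\le t}w_j(a(t)-a_j)Z_j'+\sum_jb_j(t)(a(t)-a_j)Z_j'.
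\]
The first sum, which we call $\theta_i(t)$, is a Lipschitz function with $W^{1,\infty}$-norm at most $C|Z'|_1$. The second sum is bounded by $C\sum_j\delta_j^2|Z_j'|$. Thus
\begin{equation}\label{eq:step1}
G_iP^1=-Y+\theta_i+O(\delta^3)\quad\text{on }\Gamma_i,\qquad\|\theta\|_{W^{1,\infty}}\le C\delta^2 .
\end{equation}

\emph{Step 2: Global correction.} We claim that for every Lipschitz function $\psi:[0,T]\to\R^l$ there are $y^2$ and $P^2=\sS(AP^2+BWy^2)$ with
\begin{equation}\label{eq:step2}
\begin{gathered}
\max_j|y_j^2|+\|P^2\|_\infty\le C\|\psi\|_{W^{1,\infty}},\\
|G_iP^2-\psi_i|\le C\delta\|\psi\|_{W^{1,\infty}}\quad\text{on }\Gamma_i .
\end{gathered}
\end{equation}
By homogeneity, let $\|\psi\|_{W^{1,\infty}}=1$. We first steer the continuous system $\xi'=A\xi+BWz$, $\xi(0)=0$; cf.~\cite{DH}. Only finitely many components of $\{g_i(x^*)>-\sigma\}$ meet $\Gamma_i$. There is $\gamma>0$ such that each of them begins at a time $t^\circ>0$ that lies at least $\gamma$ before its first point in $\Gamma_i$. On such a component put
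\[
z_i=\psi_i'-(G_i'+G_iA)\xi-\gamma^{-1}(G_i\xi-\psi_i)(t^\circ)\,1_{(t^\circ,t^\circ+\gamma)},
\]
and put $z_i=0$ elsewhere. This linear feedback system is solved successively between the times $t^\circ$, and Gronwall's inequality gives $\|\xi\|_\infty+\|z\|_\infty\le C$. By (A2), $G_i\xi=\psi_i$ from $t^\circ+\gamma$ to the end of the component, and so on $\Gamma_i$. Now apply Proposition~\ref{pr:track} to the linear system, with a ball as control set and with $A\xi$ cut off for large $|\xi|$. For small $\delta$ the cut-off is inactive, and~\eqref{eq:step2} follows.

We use this with $\psi=-\theta-\Theta\delta^3\one$, where $\Theta>0$ is fixed below. As long as $\Theta\delta\le1$, we have $\|\psi\|_{W^{1,\infty}}\le C\delta^2$ with $C$ independent of $\Theta$.

\emph{Step 3: Feasibility.} Let $y=y^1+y^2$, $\widetilde U=u^*+Wy$ and $X^0=\widehat x+P^1+P^2$. By~\eqref{eq:zeta}, \eqref{eq:P1} and~\eqref{eq:step2},
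\[
\max_j|y_j|\le C\delta,\qquad\sum_j\delta_j|y_j|^2\le C\delta^3,
\]
and $|X^0-x^*|\le C\delta^2$ at the nodes and at $T$. In particular, $\widetilde U_j\in\cU$. By construction, $(X^0-x^*)'=A(X^0-x^*)+BWy$ at the nodes. The residual $r_j=f(\tau_j,X_j^0,\widetilde U_j)-(X^0)_j'$ is therefore $O(\delta^4+|y_j|^2)$, and $|r|_1\le C\delta^3$. For the discrete state $\widetilde X$ of $\widetilde U$, Lemma~\ref{lm:gronwall} and Proposition~\ref{pr:S}(a) give
\[
\|\widetilde X-X^0\|_\infty\le C\|\sS r\|_\infty\le C\delta^3 .
\]
With~\eqref{eq:step1} and~\eqref{eq:step2} we conclude that, for $\tau_j\in\Gamma_i$,
\begin{equation}\label{eq:gX}
g_i(\widetilde X_j)=g_i(x_j^*)-\big(Y+G_i\zeta\big)(\tau_j)-\Theta\delta^3+O(\delta^3).
\end{equation}
The implied constant does not depend on $\Theta$, and we fix $\Theta$ larger than it. Since $0\le Y+G_i\zeta\le2Y$ at the nodes, we obtain $g_i(\widetilde X_j)\le0$. For $\tau_j\notin\Gamma_i$ this holds because $|\widetilde X_j-x^*_j|\le C\delta^2$.

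\emph{Step 4: Complementarity.} Suppose that the $i$-th component of $\bar\mu_j$ is positive. Then the $C^{1,1}$ function $g_i(x^*)$ attains its maximum $0$ in $J_j$. Hence $|g_i(x_j^*)|\le C\delta^2$, and $\tau_j\in\Gamma_i$. If $g_i(x_j^*)\neq0$, then $\mu_i$ vanishes on a subinterval of $J_j$, so that its mean is at most its variation on $J_j$. Summing over the cells gives $\sum_jw_j|\bar\mu_j\cdot g(x_j^*)|\le C\delta^3$. The last assertion now follows from~\eqref{eq:gX} and $\sum_jw_jY_j\le C\delta^3$.
\end{proof}

\subsection{Convergence of the Controls}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $0<\varrho\le1$. For small $\delta$, the process $(\widetilde X,\widetilde U)$ is feasible for the restricted problem, so a minimizer $(X,U)$ exists. Put $P=X-\widetilde X$ and $v=U-\widetilde U$. Then $|v_j|\le2\varrho$. Lemma~\ref{lm:gronwall}, Proposition~\ref{pr:S}(a) and~\eqref{eq:iso} give
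\begin{equation}\label{eq:Pv}
\|P\|_\infty+\|P'\|_2\le C|v|_2 .
\end{equation}
Introduce the discrete Lagrangian
\[
\mathcal L(X,U)=\Phi(X(T))+\sum_jw_j\Big(\lambda_j\cdot\big(f(\tau_j,X_j,U_j)-X_j'\big)+\bar\mu_j\cdot g(X_j)\Big).
\]
Feasibility, minimality and Proposition~\ref{pr:comp} imply
\begin{equation}\label{eq:upper}
\mathcal L(X,U)\le\Phi(X(T))\le\Phi(\widetilde X(T))\le\mathcal L(\widetilde X,\widetilde U)+C\delta^3 .
\end{equation}
We expand $\mathcal L$ at $(\widetilde X,\widetilde U)$ in the direction $(P,v)$.

\emph{First-order term.} Evaluating the derivatives at $(x^*,u^*)$ instead changes this term by at most $C\delta^{3/2}|v|_2$. The part containing $v$ is then $\sum_jw_j\lambda_j^\top B_jv_j$. It is nonnegative by (A1), because (A1) and (A2) imply $\lambda^\top BW=0$. In the part containing $P$ we insert
\[
\lambda(T)\cdot P(T)=\int_0^T\big(\lambda\cdot P'-\lambda^\top AP-\mu\cdot GP\big),\qquad\sum_jw_j\lambda_j\cdot P_j'=\int_0^T\sI\lambda\cdot P'.
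\]
It becomes
\[
\int_0^T(\lambda-\sI\lambda)\cdot P'+\int_0^T\big(\sE(\lambda^\top AP)-\lambda^\top AP\big)+\int_0^T\mu\cdot\big(\sE(GP)-GP\big).
\]
The functions $\lambda$, $\lambda^\top A$ and $G$ are Lipschitz, with derivatives of bounded variation. By Lemma~\ref{lm:cons} and~\eqref{eq:Pv}, the first-order term is thus at least $-C\delta^{3/2}|v|_2$.

\emph{Second-order remainder.} Let $\xi'=A\xi+B\,\sE v$ and $\xi(0)=0$. At the nodes,
\[
P_j'=A_jP_j+B_jv_j+O\big((\varrho+\delta)(|P_j|+|v_j|)\big).
\]
Moreover, $P=\int_0^t\sE P'+\sD P'$, and $\|\sD P'\|_\infty+\|\sE P-P\|_\infty\le C\delta^{1/2}|v|_2$. Gronwall's inequality yields
\[
\|P-\xi\|_\infty+\|\sE P-\xi\|_\infty\le C(\varrho+\delta^{1/2})|v|_2 .
\]
The second derivatives in the remainder are evaluated within $C(\varrho+\delta)$ of the reference process. Writing the sums as integrals over the cells and using (A3), we see that the remainder is at least
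\[
\tfrac12\mathcal B(\xi,\sE v)-C(\varrho+\delta^{1/2})|v|_2^2\ge\tfrac\alpha4|v|_2^2 ,
\]
provided that first $\varrho$ and then $\delta_0$ are chosen small.

Inserting both bounds into~\eqref{eq:upper} gives $|v|_2^2\le C\delta^{3/2}|v|_2+C\delta^3$, and hence $|v|_2\le C\delta^{3/2}$. By Proposition~\ref{pr:comp}, \eqref{eq:Pv} and~\eqref{eq:coll}, it follows that
\[
|U-u^*|_2+|X'-(x^*)'|_2\le C\delta^{3/2}.
\]
Now~\eqref{eq:iso} and Lemma~\ref{lm:cons}, applied to $u^*$ and $(x^*)'$, prove~\eqref{eq:rate}. Finally, \eqref{eq:w} shows that $|U_j-u_j^*|^2\le C\delta^3n_m^2/k_m$ on the $m$-th step. This is smaller than $\varrho^2$ if $c$ is small, and the restriction is then inactive.
\end{proof}

\begin{remark}
The exponent $3/2$ is optimal. Consider the problem of minimizing $\int_0^1(\frac12u^2-x)\dif t$ subject to $x'=u\in[-1,1]$, $x(0)=-\frac18$ and $x\le0$. It takes the form~\eqref{eq:P} after adding the cost as a second state and cutting off for large $|x|$. Assumptions (A1)--(A3) hold with
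\[
u^*=(\tfrac12-t)_+,\qquad\lambda=(-u^*,1),\qquad\mu=1_{(1/2,1]},\qquad W=1.
\]
Take equal degrees and an odd number of equal steps, so that the kink is at the centre of a step. The orthonormal Legendre coefficients of $|s|$ on $(-1,1)$ are of exact order $i^{-2}$ for even $i$. By scaling, $\|\sI U-u^*\|_2\ge c\,\delta^{3/2}$ for every nodal vector $U$.
\end{remark}

\begin{remark}
Without active state constraints one may take $W=0$ and $\mu=0$. For one Gauss step with $n$ nodes, Theorem~\ref{thm:rate} then gives $O(n^{-3/2})$, with no smallness condition on $f_x$. The bound $O(n^{3/2-p})$ of~\cite{HLMRW}, for states and costates in $H^p$, gives less than order one if $(x^*)'$ has a kink, since then $p<5/2$. That paper, on the other hand, also estimates the costate and gives higher rates for smoother solutions.
\end{remark}

\section{Conclusions}\label{sc:concl}

We have proved that Gauss and Radau collocation converge for nonlinear optimal control problems with state constraints, at rates governed by the largest ratio of time step to degree. For Lipschitz data, the optimal values converge with order one for almost every feasible constraint level. Under (A1)--(A3), the controls converge with the optimal order $3/2$. Both results rest on degree-independent bounds for the discrete integration operator and for its deviation from a causal sum. Theorem~\ref{thm:rate} does not cover state constraints of higher order, multipliers with atoms, or terminal constraints; for these we have only the results of Section~\ref{sc:value}. We have not studied the convergence of the discrete multipliers, nor Lobatto nodes.

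\appendix
\section{A One-Sided Approximation Result}

\begin{lemma}\label{lm:onesided}
Let $n_m\ge2$ for all $m$, and let $\varphi\in W^{2,\infty}(0,T)$ with $\Var\varphi''<\infty$. There are $\widehat\varphi,Y\in\cV$ such that $\zeta=\varphi-\widehat\varphi$ and $Y$ vanish at all $t_m$, and
\[
|\zeta_j|\le Y_j,\qquad\sum_jY_j\le C\delta^2\Var\varphi'',\qquad\sum_j\big(|\zeta_j'|+|Y_j'|\big)\le C\delta\Var\varphi''.
\]
\end{lemma}

\begin{proof}
Scale a step to $[0,1]$. Up to a quadratic polynomial, $\varphi(t)=\frac12\int_{(0,1)}(t-y)_+^2\dif\varphi''(y)$. For each $y\in(0,1)$ we construct functions $\zeta_y$ and $Y_y$, vanishing at $0$ and $1$, such that $Y_y$ and $(t-y)_+^2-\zeta_y$ are polynomials of degree at most $n$, and
\begin{equation}\label{eq:app}
|\zeta_y(c_j)|\le Y_y(c_j),\qquad\sum_jY_y(c_j)\le\frac C{n^2},\qquad\sum_j\big(|\zeta_y'|+|Y_y'|\big)(c_j)\le\frac Cn .
\end{equation}
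Then $\zeta=\frac12\int\zeta_y\dif\varphi''(y)$ and $Y=\frac12\int Y_y\,|\mathrm d\varphi''|(y)$ have the required properties, after scaling back and summing over the steps.

For $n<8$, take $\zeta_y=(t-y)_+^2-t(1-y)^2$ and $Y_y=t(1-t)$. Let $n\ge8$ and $\nu=\lfloor n/8\rfloor$. Write $t=\sin^2(\alpha/2)$ and $y=\sin^2(\beta/2)$ with $\alpha,\beta\in[0,\pi]$, and put
\[
r=1+n|\alpha-\beta|,\qquad\Delta=n^{-1}\sin\beta+n^{-2}\le2/n .
\]
Then $\mathrm dt=\frac12\sin\alpha\dif\alpha$ and $\sin\alpha\le n\Delta r$, so that $|t-y|\le\Delta r^2$. The Jackson-type kernel
\[
k(t)=\mathcal J(\alpha-\beta)+\mathcal J(\alpha+\beta),\qquad\mathcal J(s)=\Big(\frac{\sin(\nu s/2)}{\nu\sin(s/2)}\Big)^8,
\]
is a polynomial in $t$ of degree at most $4\nu-4$. It satisfies $0\le k\le Cr^{-8}$, and $k\ge c$ for $|\alpha-\beta|\le1/n$. Consequently, $c\Delta\le\int_0^1k\le C\Delta$. The polynomial $H(t)=\int_0^tk\big/\int_0^1k$ increases from $0$ to $1$, and
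\[
|H-1_{(y,1]}|\le Cr^{-6},\qquad0\le H'\le C\Delta^{-1}r^{-8}.
\]
With a constant $C_0$, define
\[
\zeta_y=(t-y)^2\big(1_{(y,1]}-H\big),\qquad Y_y=C_0(t-y)^2H(1-H).
\]
The degree of $Y_y$ is at most $8\nu-4\le n$. We have $Y_y\le C\Delta^2r^{-2}$ and $|\zeta_y'|+|Y_y'|\le C\Delta r^{-4}$. By (Q3), the sum of $r^{-2}$ over the nodes is bounded. This proves the last two inequalities in~\eqref{eq:app}.

For the first, let $c_j\ge y$ be an interior node. By (Q3), $[0,\alpha_j]$ contains an interval of length $c/n$ that lies within distance $1/n$ of $\beta$. Its image in the variable $t$ has length at least $c'\Delta$, and so $H(c_j)\ge c''>0$. In the same way, $1-H(c_j)\ge c''$ for interior nodes $c_j\le y$. It remains to take $C_0=1/c''$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMN} G.~Akrivis, C.~Makridakis, and R.~H. Nochetto, Galerkin and Runge--Kutta methods: unified formulation, a posteriori error estimates and nodal superconvergence, \emph{Numer. Math.} 118 (2011), 429--456.

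\bibitem{BG} I.~B\'ar\'any and V.~S. Grinberg, On some combinatorial questions in finite-dimensional spaces, \emph{Linear Algebra Appl.} 41 (1981), 1--9.

\bibitem{BF} J.~F. Bonnans and A.~Festa, Error estimates for the Euler discretization of an optimal control problem with first-order state constraints, \emph{SIAM J. Numer. Anal.} 55 (2017), 445--471.

\bibitem{BHR} F.~Brezzi, W.~W. Hager, and P.-A. Raviart, Error estimates for the finite element solution of variational inequalities, \emph{Numer. Math.} 28 (1977), 431--443.

\bibitem{CDHY} W.~Chen, W.~Du, W.~W. Hager, and L.~Yang, Bounds for integration matrices that arise in Gauss and Radau collocation, \emph{Comput. Optim. Appl.} 74 (2019), 259--273.

\bibitem{DR} P.~J. Davis and P.~Rabinowitz, \emph{Methods of Numerical Integration}, 2nd ed., Academic Press, 1984.

\bibitem{DF} A.~L. Dontchev and E.~M. Farkhi, Error estimates for discretized differential inclusions, \emph{Computing} 41 (1989), 349--358.

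\bibitem{DH} A.~L. Dontchev and W.~W. Hager, The Euler approximation in state constrained optimal control, \emph{Math. Comp.} 70 (2001), 173--203.

\bibitem{DS} V.~K. Dzyadyk and I.~A. Shevchuk, \emph{Theory of Uniform Approximation of Functions by Polynomials}, de Gruyter, 2008.

\bibitem{EKR} G.~Elnagar, M.~A. Kazemi, and M.~Razzaghi, The pseudospectral Legendre method for discretizing optimal control problems, \emph{IEEE Trans. Automat. Control} 40 (1995), 1793--1796.

\bibitem{Falk} R.~S. Falk, Error estimates for the approximation of a class of variational inequalities, \emph{Math. Comp.} 28 (1974), 963--971.

\bibitem{Garg} D.~Garg, M.~Patterson, W.~W. Hager, A.~V. Rao, D.~A. Benson, and G.~T. Huntington, A unified framework for the numerical solution of optimal control problems using pseudospectral methods, \emph{Automatica} 46 (2010), 1843--1851.

\bibitem{GKR} Q.~Gong, W.~Kang, and I.~M. Ross, A pseudospectral method for the optimal control of constrained feedback linearizable systems, \emph{IEEE Trans. Automat. Control} 51 (2006), 1115--1129.

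\bibitem{GRKF} Q.~Gong, I.~M. Ross, W.~Kang, and F.~Fahroo, Connections between the covector mapping theorem and convergence of pseudospectral methods for optimal control, \emph{Comput. Optim. Appl.} 41 (2008), 307--335.

\bibitem{Hager75} W.~W. Hager, The Ritz--Trefftz method for state and control constrained optimal control problems, \emph{SIAM J. Numer. Anal.} 12 (1975), 854--867.

\bibitem{HHMRW} W.~W. Hager, H.~Hou, S.~Mohapatra, A.~V. Rao, and X.-S. Wang, Convergence rate for a Radau hp collocation method applied to constrained optimal control, \emph{Comput. Optim. Appl.} 74 (2019), 275--314.

\bibitem{HHR} W.~W. Hager, H.~Hou, and A.~V. Rao, Convergence rate for a Gauss collocation method applied to unconstrained optimal control, \emph{J. Optim. Theory Appl.} 169 (2016), 801--824.

\bibitem{HLMRW} W.~W. Hager, J.~Liu, S.~Mohapatra, A.~V. Rao, and X.-S. Wang, Convergence rate for a Gauss collocation method applied to constrained optimal control, \emph{SIAM J. Control Optim.} 56 (2018), 1386--1411.

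\bibitem{HW} B.~Holm and T.~P. Wihler, Continuous and discontinuous Galerkin time stepping methods for nonlinear initial value problems with application to finite time blow-up, \emph{Numer. Math.} 138 (2018), 767--799; arXiv:1407.5520.

\bibitem{KGR} W.~Kang, Q.~Gong, and I.~M. Ross, Convergence of pseudospectral methods for a class of discontinuous optimal control, in \emph{Proc. 44th IEEE Conference on Decision and Control}, 2005.

\bibitem{GPOPS} M.~A. Patterson and A.~V. Rao, GPOPS-II: A MATLAB software for solving multiple-phase optimal control problems using hp-adaptive Gaussian quadrature collocation methods and sparse nonlinear programming, \emph{ACM Trans. Math. Software} 41 (2014), Art.~1.

\bibitem{SBD} S.~Sager, H.~G. Bock, and M.~Diehl, The integer approximation error in mixed-integer optimal control, \emph{Math. Program.} 133 (2012), 1--23.

\bibitem{SW} L.~Schmutz and T.~P. Wihler, The variable-order discontinuous Galerkin time stepping scheme for parabolic evolution problems is uniformly $L^\infty$-stable, \emph{SIAM J. Numer. Anal.} 57 (2019), 293--319.

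\bibitem{Schwab} C.~Schwab, \emph{$p$- and $hp$-Finite Element Methods}, Oxford University Press, 1998.

\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Vinter} R.~Vinter, \emph{Optimal Control}, Birkh\"auser, 2000.

\end{thebibliography}
\end{document}
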